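# Multiply Constant-Weight Codes and the Exactness of the Johnson Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest size $M(m,n,d,w)$ of a multiply constant-weight code when $m$, $d$ and $w$ are fixed and $n$ is large. Let $t=mw-d/2+1$. When $t\le m$, we show that the Johnson bound is attained for every sufficiently large $n$, with no arithmetic condition. For arbitrary $t$, we show that it is attained outside an explicit set of residue classes, whose density tends to zero as $w$ grows with $m$ and $t$ fixed. For all parameters, the bound exceeds $M(m,n,d,w)$ by at most $O(n^{t-2})$. Neither the range $t\le m$ nor this error term can be improved in general.

## I. Introduction

Physically unclonable functions identify an electronic device through the random variations of its manufacture. The choice of reliable control words for one such function led Chee *et al.* [1] to *multiply constant-weight codes* (MCWCs). An MCWC$(m,n,d,w)$ is a set of binary $m$ by $n$ matrices with $w$ ones in every row, any two of which differ in at least $d$ positions. Its largest possible size is denoted by $M(m,n,d,w)$.

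Fix $m,d,w$ and put $t=mw-d/2+1$. Following Johnson [2], Chee *et al.* bounded $M(m,n,d,w)$ by nested floors and proved that the bound is tight up to a constant factor along suitable $n$. They obtained the exact value $(n/w)^t$ when $t\le m$ and $n/w\ge mw-1$ is a prime power. Chee, Kiah, Zhang and Zhang [3] then reduced the error to $o(n^t)$. Further exact values were found for $t=2$ in certain residue classes [4], [5], and for some small weights [3], [5]. For $t=2$, an error of $O(1)$ was conjectured in the preprint version of [4].

More is known for constant-weight codes, where $m=1$. Keevash [6] settled the lengths that satisfy the natural divisibility conditions; see [7] for a recent nonbinary analogue. Caro and Yuster [8] settled all large lengths for $t=2$. For $t=3$, the case $w=4$ was completed by Bao and Ji [9]. For $t=3$ and general $w$, Javadi, Poorhadi and Fallah [10] found the exact value in one case, and bounds that differ by $O(1)$ or $O(n)$ in others.

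In this paper, we treat every $t$, including the lengths for which divisibility fails. Let $J$ be the Johnson bound, with the floors nested in the best order (Section II). Our results are as follows.

1. If $t\le m$, then for all sufficiently large $n$,
$$M(m,n,d,w)=\left\lfloor\frac nw\left\lfloor\frac nw\cdots\left\lfloor\frac nw\right\rfloor\cdots\right\rfloor\right\rfloor\qquad(t\text{ floors}).$$
For $m\ge2$, this proves the conjecture above with no error term (Theorem V.1).
2. For every $t$, we have $M(m,n,d,w)=J$ for all large $n$ outside certain *critical* residue classes (Theorem V.2). For fixed $m$ and $t$, their density tends to zero as $w\to\infty$ (Theorem VI.2).
3. For all parameters, $M(m,n,d,w)=J-O(n^{t-2})$. We also determine the order of the gap between $M(m,n,d,w)$ and the counting bound (Theorem VI.1).
4. Let $d\ge4$. If $t\ge2m$, then the error has order $n^{t-2}$ on some residue class. If $m<t<2m$ and $w$ is odd, then the bound also fails on some residue class (Propositions V.2 and V.3).

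As in [8], we first construct the family of $t$-sets that are to remain uncovered, and then decompose the rest. The decompositions come from a theorem of Keevash [11], [12]. Most of the work lies in constructing the uncovered family.

The article is organized as follows. Section II fixes notation, and Section III develops the tools from design theory. Section IV gives the lower bounds. Section V gives the upper bounds and deduces the exact values. Section VI contains the asymptotic results.

## II. Definitions and Notation

We may take $d$ to be even. The cases $d=2$ and $d\ge2mw$ are trivial, so we assume throughout that $2\le t<mw$. Write $t=am+b$ with $0\le b<m$, and abbreviate $M(m,n,d,w)$ to $M$.

Let $V_i=\{i\}\times[n]$ for $i\in[m]$. The *type* of a set $S\subseteq V_1\cup\dots\cup V_m$ is $\mathbf s=(|S\cap V_1|,\dots,|S\cap V_m|)$. We write $|\mathbf s|=\sum s_i$, and $\mathbf e_i$ for the $i$th unit vector. A *block* is a set of type $(w,\dots,w)$. An MCWC$(m,n,d,w)$ is then a family of blocks, no two of which share a $t$-set.

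A type, or a set of that type, is *balanced* if it has $b$ entries $a+1$ and $m-b$ entries $a$. Let $\mathcal D$ be the set of types that are coordinatewise at most some balanced type.

A *degree system* is a rational-valued function $\lambda$ on the sets with type in $\mathcal D$ such that
$$\sum_{x\in V_i\setminus S}\lambda(S\cup\{x\})=(w-s_i)\lambda(S)\tag{1}$$
whenever $S$ has type $\mathbf s$ and $\mathbf s+\mathbf e_i\in\mathcal D$. An example is the number of codewords of a given code that contain $S$. Iterating (1) gives, for $\mathbf s\le\mathbf u\in\mathcal D$,
$$\sum_{T\supseteq S\text{ of type }\mathbf u}\lambda(T)=\lambda(S)\prod_i\binom{w-s_i}{u_i-s_i}.\tag{2}$$
Hence a degree system is determined by its values on the balanced sets. The system equal to one on all of them takes the value
$$P(\mathbf s)=\prod_i\binom{n-s_i}{u_i-s_i}\Big/\binom{w-s_i}{u_i-s_i}=\Theta(n^{t-|\mathbf s|})$$
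on sets of type $\mathbf s$, where $\mathbf u\ge\mathbf s$ is any balanced type. We call $P=P(\mathbf 0)$ the *counting bound*.

Put $J(\mathbf u)=1$ for balanced $\mathbf u$. For the other $\mathbf s\in\mathcal D$, put
$$J(\mathbf s)=\min_{i:\ \mathbf s+\mathbf e_i\in\mathcal D}\left\lfloor\frac{n-s_i}{w-s_i}\,J(\mathbf s+\mathbf e_i)\right\rfloor.\tag{3}$$
The *Johnson bound* is $J=J(\mathbf 0)$. It is at most the bound in [1, Corollary V.1].

A *path* is a sequence $\mathbf s^0,\dots,\mathbf s^t=\mathbf 0$ that starts at a balanced type and lowers one entry by one at each step. Each path gives a nested floor, and $J$ is the least of these. If the $j$th floor discards the fractional part $\theta_j$, the value of the path is
$$P-\sum_{j=1}^t\theta_j\,\frac{P}{P(\mathbf s^j)},\qquad\text{where }\frac{P}{P(\mathbf s^j)}=\Theta(n^{t-j}).\tag{4}$$

We call $n$ *critical* if, for some $\mathbf s\in\mathcal D$,
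$$0<J(\mathbf s)-J\,\frac{P(\mathbf s)}{P}<n^{-3/2}.\tag{5}$$
The floor of a rational polynomial is a polynomial on each residue class of a suitable modulus, and a minimum of polynomials is eventually a polynomial. So there is a modulus such that, on each class, every $J(\mathbf s)$ is eventually a polynomial in $n$. The middle expression in (5) is then a rational function of $n$. Thus whether a large $n$ is critical depends only on its class.

Unless stated otherwise, $m,d,w$ are fixed and $n\to\infty$ within one of finitely many residue classes. Error terms are uniform over the sets involved, and *whp* means with probability $1-o(1)$. Concentration claims follow from the Chernoff–Hoeffding bounds and a union bound over polynomially many events.

Finally, a nonnegative function $F$ on $r$-sets is *small* if $\sum_{S\supset R}F(S)=o(n)$ for every $(r-1)$-set $R$. We identify families and multisets with their multiplicity functions.

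## III. Tools from Design Theory

### A. Known Results

Let $H$ and $G$ be $r$-uniform hypergraphs, each with its vertices divided into the same number of parts, and suppose every part of $G$ has size $n$. Types are taken with respect to these parts. Let $I$ be the set of types of the edges of $H$. The *degree vector* of a vertex set lists, for each $\mathbf v\in I$, the number of edges of type $\mathbf v$ that contain it.

We call $G$ *$H$-divisible* if its edges have types in $I$, and the degree vector of every set $E\subseteq V(G)$, including $\emptyset$, is an integer combination of the degree vectors in $H$ of sets with the same type as $E$.

Let $p_{\mathbf v}$ be the proportion of the sets of type $\mathbf v$ that are edges of $G$. We call $G$ *$(c,h)$-typical* if the following holds for all $l\le h$, all distinct $(r-1)$-sets $R_1,\dots,R_l$ of types $\mathbf v^1,\dots,\mathbf v^l$, and every part $j$. The number of $x$ in part $j$ for which every $R_i\cup\{x\}$ is an edge is $(1\pm lc)\,n\prod_ip_{\mathbf v^i+\mathbf e_j}$.

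**Theorem III.1** (Keevash [12, Theorem 3.2], a case of [11, Theorem 7.8]). For every $H$ and $\beta>0$ there are $c>0$, $h$ and $n_0$ with the following property. If $n\ge n_0$ and $G$ is $H$-divisible and $(c,h)$-typical, with $p_{\mathbf v}>\beta$ for all $\mathbf v\in I$, then the edges of $G$ can be partitioned into copies of $H$ that respect the parts.

We say *typical* for $(o(1),h)$-typical for every fixed $h$. When the densities are bounded away from zero, deleting a small family of edges preserves typicality.

**Theorem III.2** (Ehard, Glock and Joos [13, Theorem 1.2], with $\delta=1/2$). Let $r\ge2$ and $\varepsilon=1/(100r^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be an $r$-uniform hypergraph with degrees at most $\Delta$, pair degrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges. Suppose we are given at most $\exp(\Delta^{\varepsilon^2})$ nonnegative functions $\omega$ on the edges, each with total weight $\omega(\mathcal H)\ge\Delta^{3/2}\max\omega$. Then some matching has weight $(1\pm\Delta^{-\varepsilon})\,\omega(\mathcal H)/\Delta$ for every given $\omega$.

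The third result is a special case of the theorem that submodules of finitely generated FI-modules over $\mathbb Z$ are finitely generated.

**Theorem III.3** (Church, Ellenberg, Farb and Nagpal [14, Theorem A]). For each $n$, let $\Gamma_n$ be a group of integer-valued functions on the $t$-subsets of $[m]\times[n]$. Suppose that transport along any injection $[n]\to[n']$, followed by extension by zero, maps $\Gamma_n$ into $\Gamma_{n'}$. Then there is a $k$ such that, for every $n\ge k$, the images of $\Gamma_k$ generate $\Gamma_n$.

We also need a standard random greedy argument, of the kind used in [6], [15].

**Lemma III.1.** Fix $q>r\ge1$ and $c>0$. Let $F$ be a small multiset of $r$-sets. For each member $S$, let $\mathcal B(S)$ be a family of at least $cn^{q-r}$ sets of size $q$ that contain $S$. Then we can choose $B_S\in\mathcal B(S)$ for each member so that the *new* sets, namely the $r$-subsets of $B_S$ other than $S$, are all distinct, lie outside $F$, and form a small family.

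*Proof.* Take $\varepsilon=o(1)$ with $\varepsilon\ge n^{-1/2}$ such that each $(r-1)$-set lies in at most $\varepsilon n$ members of $F$. Treat the members in turn. Choose $B_S$ uniformly among the sets whose new sets avoid $F$ and all earlier new sets. Stop if some $(r-1)$-set lies in more than $\sqrt\varepsilon\,n$ new sets.

Every new set contains a vertex outside $S$. Choosing this vertex last shows that, until we stop, only $O(\sqrt\varepsilon\,n^{q-r})$ choices are excluded. Hence a given $(r-1)$-set $R$ lies in $B_S$ with conditional probability $O(n^{-|R\setminus S|})$. There are $O(\varepsilon n^{j+1})$ members $S$ with $|R\setminus S|=j$. The number of $B_S$ containing $R$ is therefore dominated by a sum of independent indicators with mean $O(\varepsilon n)$. So whp the process does not stop. ∎

### B. Hypergraphs with Prescribed Degrees

Fix a type $\mathbf u$ with $k=|\mathbf u|\ge1$. A *face* is a set of type $\mathbf u-\mathbf e_i$ for some $i$. For a function $f$ on the sets of type $\mathbf u$, define $\partial f(S)=\sum_{T\supset S}f(T)$ on faces.

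An integer-valued function $g$ on faces is *admissible* if, for each set $E$ of type $\mathbf s\le\mathbf u$, there is an integer $\nu(E)$ with
$$\sum_{S\supseteq E\text{ of type }\mathbf u-\mathbf e_i}g(S)=(u_i-s_i)\,\nu(E)\qquad\text{for all }i.$$
The admissible functions form a group, which contains $\partial f$ for every integer-valued $f$. For a family of faces, admissibility is divisibility by the hypergraph of faces of a single set of type $\mathbf u$.

We solve $\partial f=g$ first when $g$ has order $n$, and then when $g$ is essentially bounded.

**Lemma III.2.** Fix $0<\eta<1$. If $g$ is admissible and $g(S)=(\eta+o(1))n$ for every face $S$, then $g=\partial f$ for some integer-valued $f\ge0$.

*Proof.* The case $k=1$ is trivial, so let $k\ge2$. Add a new part $Y$ of size $n$. For each face $S$, independently choose a uniformly random $g(S)$-subset $A(S)\subseteq Y$. Let $G$ have the edges $S\cup\{y\}$ with $y\in A(S)$. Whp $G$ is typical, with densities $\eta+o(1)$.

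Let $H$ consist of a set $X$ of type $\mathbf u$, distinct vertices $y_x$ ($x\in X$) in the new part, and the edges $(X\setminus\{x\})\cup\{y_x\}$. For sets disjoint from $Y$, the divisibility condition is the admissibility of $g$. For sets meeting $Y$ it is automatic: each $y_x$ lies in a single edge of $H$, so every unit vector that is needed is a degree vector of $H$.

Theorem III.1 decomposes $G$ into copies of $H$. Let $f(T)$ be the number of copies that map $X$ onto $T$. ∎

**Lemma III.3.** Let $k\ge2$, and fix an integer $C$ and $\theta>0$. Let $g_0(S)$, for $S$ a face, be independent random variables in $\{0,\dots,C\}$. Suppose they are identically distributed within each type and have mean $\theta+o(1)$. Let $F$ be a small integer-valued function on faces, possibly depending on $g_0$, such that $g_0+F$ is admissible. Then whp $g_0+F=\partial f$ for some $f$ with values in $\{0,1\}$.

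*Proof.* We reserve some faces, cover most of the others by a matching, and use the reserve to finish. Random signs keep the last sets chosen distinct from the first.

*The reserve.* Put each face $S$ into a family $G$ independently with probability $g_0(S)/(4C)$, and let $g_1=g_0-1_G\ge0$. On every type, $\mathbb Eg_1=\theta_1+o(1)$, where $\theta_1=\theta(1-1/(4C))$. Moreover,
$$\mathbb E[g_11_G]\le\tfrac14\mathbb Eg_0\le\tfrac13\mathbb Eg_1.$$
We can therefore give the faces independent random signs $\xi$ such that $\xi=+1$ on $G$ and $\mathbb E[g_1\xi]=0$ on every type. Call a set $T$ of type $\mathbf u$ a *candidate* if the signs of its $k$ faces have product $-1$.

Distinct sets $T$ containing a face $S$ have no other face in common. Hence whp, for every face $S$,
$$\sum_{\text{candidates }T\supset S}\ \ \prod_{\text{faces }S'\subset T,\ S'\ne S}g_1(S')=(1+o(1))\,\frac{\theta_1^{k-1}n}{2}.\tag{6}$$
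Whp we also have the following three properties.

- The family $G$ is typical, with densities $\theta/(4C)+o(1)$.
- Every face lies in $\Omega(n)$ sets of type $\mathbf u$ whose other faces all belong to $G$.
- We have $\sum_{S\supset R}g_1(S)=\Theta(n)$ for every $(k-2)$-set $R$ contained in a face.

*The matching.* Form a $(k+1)$-uniform hypergraph $\mathcal H$. Its vertices are the candidates and $g_1(S)$ clones of each face $S$. An edge consists of a candidate and one clone of each of its faces. By (6), all clones have degree $(1+o(1))\Delta$, where $\Delta=\Theta(n)$ is the maximum degree. The degrees of candidates and all pair degrees are at most $C^k$.

For each $R$ as above, let $\omega_R$ count the clones in an edge whose faces contain $R$. Then
$$\omega_R(\mathcal H)=(1+o(1))\,\Delta\sum_{S\supset R}g_1(S)=\Theta(n^2).$$
By Theorem III.2, some matching covers all but $o(n)$ of the clones over each $R$. Its candidates form a family $\mathcal L_1$ such that $g_1-\partial\mathcal L_1$ is nonnegative and small.

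*The remainder.* Apply Lemma III.1 to $F'=F+g_1-\partial\mathcal L_1$. Let $\mathcal B(S)$ consist of the sets $T\supset S$ of type $\mathbf u$ that are not in $\mathcal L_1$ and whose other faces lie in $G$. The chosen sets are distinct, since the new faces are distinct and lie outside $F'$. Call their family $\mathcal L_2$.

Let $G'$ be $G$ without the new faces. Then $G'$ is typical, and
$$1_{G'}=g_0+F-\partial\mathcal L_1-\partial\mathcal L_2$$
is admissible. By Theorem III.1 (or by pairing points if $k=2$), we have $1_{G'}=\partial\mathcal L_3$ for some family $\mathcal L_3$. A member of $\mathcal L_3$ has all its faces in $G'$. It is therefore neither a candidate nor a member of $\mathcal L_2$. Take $f$ to be the indicator of $\mathcal L_1\cup\mathcal L_2\cup\mathcal L_3$. ∎

## IV. Lower Bounds

### A. Codes from Degree Systems

Our first construction reduces the search for a code to the search for an integer degree system. A code must cover unbalanced $t$-sets at most once, but it leaves many of them uncovered. We account for this by attaching single edges to the hypergraph $H$, as was done for $t=2$ in [4].

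**Proposition IV.1.** Let $\lambda$ be an integer-valued degree system with values in $\{0,1\}$ on the balanced sets. Suppose the balanced sets with $\lambda=0$ form a small family. Then $M\ge\lambda(\emptyset)$ for large $n$.

*Proof.* By (2), $N=\lambda(\emptyset)=(1-o(1))P$. Let $\mathbf v\le(w,\dots,w)$ be an unbalanced type with $|\mathbf v|=t$, and let $h_{\mathbf v}=\prod_i\binom w{v_i}$. The ratio of $Nh_{\mathbf v}$ to the number of sets of type $\mathbf v$ tends to
$$\beta_{\mathbf v}=\prod_i\frac{(w-u_i)!}{(w-v_i)!},$$
where $\mathbf u$ is balanced. If $v_i\ge v_j+2$, moving a unit from $v_i$ to $v_j$ strictly increases this product. Hence $\beta_{\mathbf v}<1$. Fix an integer $L$ with $\beta_{\mathbf v}(1+1/L)<1$ for all such $\mathbf v$.

Write $N=LN'+j$ with $0\le j<L$. Choose $j$ disjoint blocks whose balanced subsets all have $\lambda=1$; random blocks will do. Subtract their degree systems from $\lambda$, and call the result $\lambda'$.

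Let $H$ be the vertex-disjoint union of $L$ blocks, each carrying all its $t$-subsets as edges, and one further edge of each unbalanced type $\mathbf v$. Let $G$ consist of the balanced sets with $\lambda'=1$ and, for each $\mathbf v$, a uniformly random family of $N'(Lh_{\mathbf v}+1)$ sets of type $\mathbf v$ that do not lie in the $j$ chosen blocks. The choice of $L$ makes this possible. Whp $G$ is typical, with densities bounded away from zero.

We check divisibility. The degree vector of $\emptyset$ in $G$ is $N'$ times that in $H$. Let $E\ne\emptyset$ have type $\mathbf s$. If $\mathbf s\notin\mathcal D$, the balanced coordinates of its degree vector vanish. Otherwise, by (2), they are $\lambda'(E)$ times those of a subset of type $\mathbf s$ of a block. An unbalanced coordinate $\mathbf v$ can be nonzero only if $\mathbf v\ge\mathbf s$. In that case the corresponding unit vector is the degree vector of a subset of the further edge of type $\mathbf v$. So $G$ is $H$-divisible.

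Theorem III.1 gives $N'$ edge-disjoint copies of $H$. Their $LN'$ blocks, together with the $j$ chosen blocks, form the code. ∎

### B. Reversing the Johnson Recursion

Consider integers $K(\mathbf s)$, $\mathbf s\in\mathcal D$, with $K(\mathbf u)=1$ for balanced $\mathbf u$. Define their *remainders* and *gaps* by
$$r(\mathbf s,i)=(n-s_i)K(\mathbf s+\mathbf e_i)-(w-s_i)K(\mathbf s),\qquad\gamma(\mathbf s)=K(\mathbf s)-K(\mathbf 0)\frac{P(\mathbf s)}{P}.$$
Then $\gamma(\mathbf 0)=0$ and
$$(n-s_i)\,\gamma(\mathbf s+\mathbf e_i)=r(\mathbf s,i)+(w-s_i)\,\gamma(\mathbf s).\tag{7}$$
In particular, nonnegative remainders give nonnegative gaps.

The function $\lambda(S)=K(\mathbf s)-\delta(S)$ is a degree system exactly when
$$\sum_{x\in V_i\setminus S}\delta(S\cup\{x\})=r(\mathbf s,i)+(w-s_i)\,\delta(S).\tag{8}$$
We solve (8) one type at a time. Suppose an integer solution has been found on all types strictly below $\mathbf u$. On type $\mathbf u$, equation (8) reads $\partial\delta=g$, where $g$ is its right-hand side.

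This $g$ is always admissible. Indeed, $g$ is $\partial$ of the constant $K(\mathbf u)$, minus the function $S\mapsto(w-u_i+1)\lambda(S)$ on faces of type $\mathbf u-\mathbf e_i$. For $E$ of type $\mathbf s\le\mathbf u$ with $\mathbf s\ne\mathbf u$, equation (2) gives
$$\sum_{S\supseteq E\text{ of type }\mathbf u-\mathbf e_i}(w-u_i+1)\lambda(S)=(u_i-s_i)\,\lambda(E)\prod_l\binom{w-s_l}{u_l-s_l}.$$

**Proposition IV.2.** Suppose each $K(\mathbf s)$ is a polynomial in $n$ on a residue class, and $K(\mathbf 0)=P-O(n^{t-1})$. Suppose all remainders are nonnegative and each gap is either zero or $\Omega(1/n)$. Then $M\ge K(\mathbf 0)$ for all large $n$ in the class.

*Proof.* Each gap is a rational function of $n$. So every type $\mathbf s$ is of one of three kinds:

- *null*, if $\gamma(\mathbf s)=0$;
- *sparse*, if $n\gamma(\mathbf s)$ has a finite positive limit;
- *dense*, if $\gamma(\mathbf s)$ is bounded away from zero.

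By induction on $|\mathbf s|$, we construct whp an integer solution of (8) with $\delta=0$ on null types and $\delta\in\{0,1\}$ on sparse types. It has the form $\delta=Z+F$, where $F\ge0$ is small and the $Z(S)$ are independent random variables. On a dense type $\mathbf s$, the variable $Z(S)$ is the floor or the ceiling of $\gamma(\mathbf s)-\eta_{\mathbf s}$ and has this number as its mean, where $\eta_{\mathbf s}=o(1)$ is deterministic. On the other types, $Z=0$. In particular, $\delta(S)=\gamma(\mathbf s)+o(n)$ on every type.

Put $\delta(\emptyset)=0$, and let $\mathbf u$ be the next type, with $g$ as above.

If $\mathbf u$ is null, then (7) shows that every type $\mathbf u-\mathbf e_i$ is null, with remainder zero. So $g=0$, and we take $\delta=0$.

Let $\mathbf u$ be dense. By (7), $g(S)=(n-s_i)\gamma(\mathbf u)+o(n)$ on faces of type $\mathbf s=\mathbf u-\mathbf e_i$. Fix a sufficiently small $\eta>0$, and choose $Z$ on type $\mathbf u$ with mean $\gamma(\mathbf u)-\eta$. Whp $g-\partial Z=(\eta+o(1))n$ on every face. This function is admissible, so Lemma III.2 gives $F\ge0$ with $\partial F=g-\partial Z$. As this works for every small fixed $\eta$, it also works for some $\eta=\eta_{\mathbf u}$ that tends to zero sufficiently slowly. Then $F$ is small.

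Let $\mathbf u$ be sparse, with $n\gamma(\mathbf u)\to\theta$. If $|\mathbf u|=1$, then $g(\emptyset)$ is bounded, and we let $\delta$ be the indicator of that many points. Otherwise, (7) gives
$$r(\mathbf s,i)+(w-s_i)\gamma(\mathbf s)\to\theta\qquad\text{for each }\mathbf s=\mathbf u-\mathbf e_i.$$
Both terms are nonnegative, so both are bounded. Thus $g_0=r(\mathbf s,i)+(w-s_i)Z$ satisfies the hypotheses of Lemma III.3, and $g-g_0=(w-s_i)F$ is small. The lemma gives a $\{0,1\}$-valued $\delta$ with $\partial\delta=g$. It is small because $g=o(n)$.

This completes the induction. A balanced type has gap $1-K(\mathbf 0)/P=O(1/n)$, so it is null or sparse. Hence Proposition IV.1 applies to $\lambda=K-\delta$, and $\lambda(\emptyset)=K(\mathbf 0)$. ∎

### C. A Construction from Orthogonal Arrays

When $t\le m$, we can solve (8) without any condition on the gaps.

**Proposition IV.3.** If $t\le m$, then $M\ge J$ for all large $n$.

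*Proof.* Here $\mathcal D$ consists of the $\{0,1\}$-vectors of weight at most $t$. If $w\mid n$, every $P(\mathbf s)$ is an integer, and Proposition IV.1 gives $M\ge P=J$. So assume $w\nmid n$.

Take $K(\mathbf s)=J(\mathbf s)$. The remainders depend only on $j=|\mathbf s|$, and we call them $r_j$. We have $0\le r_j<w$ and $r_{t-1}>0$.

For $0\le j\le t-2$, let $\mathcal O_j$ be a family of sets of type $(1,\dots,1)$ that covers each $j$-set with type in $\mathcal D$ exactly once. This is an orthogonal array of strength $j$ and index one. It exists trivially for $j\le1$. For $j\ge2$ it exists by Theorem III.1, applied to the complete $m$-partite $j$-uniform hypergraph.

Let $o_j(S)$ count the members of $\mathcal O_j$ that contain $S$. For $|S|\le t-1$, put
$$\delta(S)=\sum_{j<|S|}r_j\,w^{|S|-1-j}\,o_j(S).$$
If $S\cap V_i=\emptyset$, then $\sum_{x\in V_i}o_j(S\cup\{x\})=o_j(S)$. Also $o_{|S|}(S)=1$. Together these give (8) for $|S|\le t-2$.

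The function $\delta$ is bounded, so (8) shows that it is small on the $(t-1)$-sets. For each balanced type, apply Lemma III.3 with $g_0=r_{t-1}$ and $F=w\delta$. This extends $\delta$ to a solution of (8) that is small and $\{0,1\}$-valued on the balanced sets. Proposition IV.1 completes the proof. ∎

### D. Repairing Divisibility

The last construction applies when divisibility fails only on sets with at most $t-2$ points. It uses a sparse generating set found by counting modulo a fixed integer, an idea that also appears in [16].

**Proposition IV.4.** Let $0\le\kappa\le t-2$, and suppose $P(\mathbf s)$ is an integer whenever $|\mathbf s|>\kappa$. Then $M\ge P-O(n^\kappa)$.

*Proof.* Let $\Gamma_n$ be the group of functions on balanced sets that extend to a degree system that is integer-valued on all sets with more than $\kappa$ points. Let $\Gamma_n^0$ be the subgroup for which the degree system is integer-valued everywhere. The constant function $1$ lies in $\Gamma_n$.

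Put $Q=(w!)^m$. By (2), we have $Q\Gamma_n\subseteq\Gamma_n^0$, and $\Gamma_n/\Gamma_n^0$ embeds in $(\mathbb Z/Q\mathbb Z)^{O(n^\kappa)}$. So there is a positive integer $\ell=O(n^\kappa)$ that bounds the length of every chain of subgroups between $\Gamma_n^0$ and $\Gamma_n$.

Extension by zero preserves (1), so Theorem III.3 applies and gives a constant $k$. A *placement* is an $m$-tuple of injections $[k]\to[n]$, one for each part. Each placement maps $\Gamma_k$ into $\Gamma_n$, and these images generate $\Gamma_n$.

Choose independent uniformly random placements. Let $A_j$ be the group generated by $\Gamma_n^0$ and the first $j$ images. The probabilities $\Pr[A_{j+1}\ne A_j]$ are nonincreasing in $j$ and have sum at most $\ell$. Hence $\Pr[A_{2\ell+1}\ne A_{2\ell}]\le1/2$. By symmetry, the image of any fixed placement lies in $A_{2\ell}$ with probability at least $1/2$. There are at most $n^{mk}$ placements, so $O(\log n)$ independent batches of $2\ell$ placements whp generate $\Gamma_n$ modulo $\Gamma_n^0$.

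A given $(t-1)$-set lies in the range of a random placement with probability $O(n^{1-t})$. Since $\kappa\le t-2$, whp each $(t-1)$-set lies in at most $\sqrt n$ of the chosen ranges.

Keep only the at most $\ell$ placements that enlarge the subgroup. Express $1$, modulo $\Gamma_n^0$, in terms of their images of a fixed finite generating set of $\Gamma_k$, with coefficients in $\{0,\dots,Q-1\}$. This gives a function $y$ such that
$$1-y\in\Gamma_n^0,\qquad\sum_T|y(T)|=O(n^\kappa),\qquad|y|\text{ is small}.\tag{9}$$

It remains to make $y$ take values in $\{0,1\}$. For a block $B$, the indicator $1_B$ of its balanced subsets lies in $\Gamma_n^0$. Apply Lemma III.1 to the positive part of $y$, with $\mathcal B(T)$ the family of blocks containing $T$, and subtract $1_B$ for each chosen block. The result is nonpositive and still satisfies (9). Apply the lemma again to its negative, and now add $1_B$ for each chosen block. The result $y'$ satisfies (9) and takes values in $\{0,1\}$.

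Proposition IV.1 applies to the degree system that extends $1-y'$. By (2), its value at $\emptyset$ is $P-O(n^\kappa)$. ∎

## V. Upper Bounds

For a given code, let $\lambda(S)$ be the number of codewords that contain $S$. By (2), if $\lambda\le X$ on all sets of type $\mathbf s$, then the code has size at most
$$X\,P/P(\mathbf s).\tag{10}$$
Induction with (1) and (3) gives the usual bound [1], [2].

**Proposition V.1.** We have $\lambda(S)\le J(\mathbf s)$ for every set $S$ of type $\mathbf s\in\mathcal D$. In particular, $M\le J$.

Combining this with Proposition IV.3, we obtain our first exact result.

**Theorem V.1.** Fix $m,d,w$ with $t=mw-d/2+1\le m$. For all sufficiently large $n$,
$$M(m,n,d,w)=\left\lfloor\frac nw\left\lfloor\frac nw\cdots\left\lfloor\frac nw\right\rfloor\cdots\right\rfloor\right\rfloor\qquad(t\text{ floors}).$$

We remark that the case $w\mid n$ also follows from [1, Proposition IV.5] and the existence of orthogonal arrays [11]. The substance of the theorem lies in the other residues.

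**Theorem V.2.** Fix $m,d,w$. For all sufficiently large $n$ that are not critical, $M(m,n,d,w)=J$.

*Proof.* Take $K(\mathbf s)=J(\mathbf s)$. The remainders are nonnegative, and $J=P-O(n^{t-1})$ by (4). On a noncritical class, each nonzero gap is a rational function that is at least $n^{-3/2}$, so it is $\Omega(1/n)$. Apply Propositions IV.2 and V.1. ∎

If $n$ is critical, then (5) and (7) force some remainder to be zero. So Theorem V.2 applies whenever none of the divisions in (3) is exact. For $m=1$ we can allow more.

**Corollary V.1.** Fix $2\le t<w$ and let $n$ be large. Evaluate
$$J=\left\lfloor\frac nw\left\lfloor\frac{n-1}{w-1}\cdots\left\lfloor\frac{n-t+1}{w-t+1}\right\rfloor\cdots\right\rfloor\right\rfloor$$
from the inside out. If no exact division is followed by an inexact one, then the largest binary code of length $n$, constant weight $w$ and distance $2(w-t+1)$ has size $J$.

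*Proof.* There is a $j_0$ such that the remainder at type $j$ is zero for $j<j_0$ and positive for $j\ge j_0$. By (7), every gap is zero or at least $1/n$, so $n$ is not critical. ∎

Next, we show that the Johnson bound can fail once $t>m$. Both proofs apply Hanani's argument for packings of pairs [17] to the codewords through a fixed set.

**Proposition V.2.** If $t\ge2m$, then $M\le J-\Omega(n^{t-2})$ on some residue class of $n$.

*Proof.* Here $a\ge2$. Put $k=w-a\ge1$ and $\rho_j=(n-j)/(w-j)$. Let $n=w+k(k+1)z$ with $z\equiv1\pmod{k+2}$. Then $\rho_a$ and $\rho_{a-1}=1+kz$ are integers. The number $X=\rho_{a-1}\rho_{a-2}$ is not an integer, because
$$(k+2)X\equiv(1+k)\,k(k+1)\equiv-2\pmod{k+2}.$$

Let $\mathbf s$ be obtained from a balanced type by lowering an entry $a$, in position $i$, to $a-2$. Then $P(\mathbf s)=X$. On every path, the first division is exact. The second is inexact only if it reaches a permutation of $\mathbf s$. By (4),
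$$J=\lfloor X\rfloor\,P/P(\mathbf s)-O(n^{t-3}).$$

Fix a code and a set $S$ of type $\mathbf s$. The codewords through $S$ meet $V_i\setminus S$ in edge-disjoint cliques of order $k+2$, on $n-a+2$ points. There would be $X$ such cliques if every pair were covered, so some pair is uncovered.

In the graph of uncovered pairs, every degree is divisible by $k+1$, since $\rho_{a-1}$ is an integer. This graph therefore has at least $\binom{k+2}2$ edges. Hence $\lambda(S)\le\lfloor X\rfloor-1$, and (10) gives the result. ∎

**Proposition V.3.** If $m<t<2m$ and $w$ is odd, then $M<J$ for all large $n$ in some residue class.

*Proof.* Here $a=1$, $b\ge1$ and $w\ge3$. Put $k=m-b$, $f_0=1$ and $f_j=\lfloor nf_{j-1}/w\rfloor$.

Suppose we replace $n$ by $n+zw^j$. Induction on $i$ shows that, for $1\le i\le j$, the number $f_i$ changes by $zn^{i-1}w^{j-i}$ modulo $w^{j-i+1}$. So when $n$ is coprime to $w$, we can prescribe $f_1,f_2,\dots$ modulo $w$ one after another. We may thus choose a residue class on which
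$$n\equiv1\ (\mathrm{mod}\ w-1),\qquad n\equiv2\ (\mathrm{mod}\ w),\qquad f_1\equiv\dots\equiv f_k\equiv\tfrac{w-1}2\ (\mathrm{mod}\ w).$$
Then $\rho=(n-1)/(w-1)$ is an integer, $\rho\equiv-1\pmod w$, and $n\rho f_k\equiv1\pmod w$.

A step of a path multiplies either by $\rho$, which is exact, or by $n/w$. The divisions defining $f_1,\dots,f_k$ are all inexact. By (4), a minimizing path therefore begins with $k$ steps $n/w$. A step $\rho$ is then forced, and the path continues with another step $n/w$, which is again inexact. It has now reached a type $\mathbf s$ with $b-1$ entries $2$ and all other entries $0$. With $X=(n\rho f_k-1)/w$, we have
$$J=X\,P/P(\mathbf s)-O(n^{|\mathbf s|-1}).$$

Fix a code, a set $S$ of type $\mathbf s$, and an index $i$ with $s_i=0$. For distinct $x,y\in V_i$, put
$$\delta(x)=\rho f_k-\lambda(S\cup\{x\}),\qquad\delta(x,y)=f_k-\lambda(S\cup\{x,y\}).$$
These numbers are nonnegative by Proposition V.1, and $\sum_y\delta(x,y)=(w-1)\delta(x)$.

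If $\lambda(S)=X$, then $\sum_x\delta(x)=1$, so exactly one $x$ has $\delta(x)>0$. But then $\delta(x,y)>0$ for some $y\ne x$, which forces $\delta(y)>0$. This is a contradiction. Hence $\lambda(S)\le X-1$, and (10) gives $M<J$. ∎

## VI. Asymptotics

In this section, we bound the error for all lengths, critical or not. We then show that critical lengths are rare when $w$ is large.

**Theorem VI.1.** Fix $m,d,w$. Then
$$M(m,n,d,w)=J-O(n^{t-2}).$$
Moreover, for large $n$, we have $M(m,n,d,w)=P$ if all $P(\mathbf s)$ are integers. Otherwise,
$$M(m,n,d,w)=P-\Theta(n^\kappa),$$
where $\kappa$ is the largest $|\mathbf s|$ for which $P(\mathbf s)$ is not an integer.

*Proof.* If all $P(\mathbf s)$ are integers, apply Proposition IV.1 to the degree system $S\mapsto P(\mathbf s)$. Otherwise, choose $\mathbf s$ with $|\mathbf s|=\kappa$ and $P(\mathbf s)\notin\mathbb Z$. The fractional part of $P(\mathbf s)$ is at least $(w!)^{-m}$, so (10) gives $M\le P-\Omega(n^\kappa)$. If $\kappa\le t-2$, both claims now follow from Proposition IV.4 and $M\le J\le P$.

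Let $\kappa=t-1$. Put $K(\mathbf s)=J(\mathbf s)$ for $|\mathbf s|\ge t-1$. For $|\mathbf s|\le t-2$, round down strictly:
$$K(\mathbf s)=\min_{i:\ \mathbf s+\mathbf e_i\in\mathcal D}\left(\left\lceil\frac{n-s_i}{w-s_i}\,K(\mathbf s+\mathbf e_i)\right\rceil-1\right).$$
These numbers are again eventually polynomials on residue classes. By induction, $J(\mathbf s)-K(\mathbf s)=O(n^{t-2-|\mathbf s|})$.

All remainders with $|\mathbf s|\le t-2$ are positive. By (7), $\gamma(\mathbf s)\ge1/n$ for $1\le|\mathbf s|\le t-1$. The remainders with $|\mathbf s|=t-1$ are nonnegative, and one of them is positive. Since all balanced types have the same gap, this gap is also at least $1/n$. Proposition IV.2 gives
$$M\ge K(\mathbf 0)=J-O(n^{t-2})=P-O(n^{t-1}).\qquad∎$$

By Proposition V.2, the exponent $t-2$ is best possible whenever $t\ge2m$.

Our final result rests on an arithmetic lemma, whose proof is given in Section VI-A.

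**Lemma VI.1.** Fix nonnegative integers $c_1,\dots,c_k$. Put $f_0=1$ and $f_j=\lfloor(n-c_j)f_{j-1}/(w-c_j)\rfloor$. The density of the integers $n$ for which $w-c_k$ divides $(n-c_k)f_{k-1}$ tends to zero as $w\to\infty$.

**Theorem VI.2.** Fix $m$ and $t$, and let $d=2(mw-t+1)$. The lower density of the lengths $n$ with $M(m,n,d,w)=J$ tends to one as $w\to\infty$.

*Proof.* If $n$ is critical, some division in (3) is exact, and hence so is some division on some path. The number of paths depends only on $m$ and $t$. Apply Lemma VI.1 to each initial segment of each path, and then apply Theorem V.2. ∎

### A. Proof of Lemma VI.1

We begin with an observation.

$(*)$ Let $\phi\in\mathbb Z[z]$ have fixed degree $D\ge1$ and leading coefficient $\alpha$, with $\gcd(\alpha,q)$ bounded. Then the proportion of $z$ with $q\mid\phi(z)$ tends to zero as $q\to\infty$, uniformly in $\phi$.

Indeed, suppose $D+1$ such integers $z$ lie in an interval of length $L$. By Lagrange interpolation, $q$ divides $\alpha$ times their Vandermonde determinant. For fixed $L$ and large $q$, this is impossible.

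Put $q_j=w-c_j$, $q=q_k$ and $Q_j=q_1\cdots q_j$, with $Q_0=1$. Write $(n-c_j)f_{j-1}=q_jf_j+r_j$, and define monic polynomials by
$$\Phi_0=1,\qquad\Phi_j(x)=(x-c_j)\Phi_{j-1}(x)-r_jQ_{j-1}.$$
By induction, $\Phi_j(n)=Q_jf_j$, and $r_1,\dots,r_j$ depend only on $n$ modulo $Q_j$.

Let $\Psi(x)=(x-c_k)\Phi_{k-1}(x)$. On a class $n=n_0+Q_{k-1}z$, the condition of the lemma is $q\mid\psi(z)$, where
$$\psi(z)=\Psi(n_0+Q_{k-1}z)/Q_{k-1}\in\mathbb Z[z].$$

Suppose first that $c_k$ differs from $c_1,\dots,c_{k-1}$. Then the leading coefficient $Q_{k-1}^{k-1}$ of $\psi$ has bounded greatest common divisor with $q$, and $(*)$ applies.

Otherwise, let $j<k$ be least with $c_j=c_k$. Then $q\mid Q_{k-1}$, so
$$\psi(z)\equiv\psi(0)+\Psi'(n_0)z\pmod q.$$
The proportion of solutions $z$ is at most $\gcd(\Psi'(n_0),q)/q$. Modulo $q$, we have $\Psi\equiv\Phi_j\prod_{i=j+1}^k(x-c_i)$ and $\Phi_j(n_0)\equiv0$. Hence $\Psi'(n_0)\equiv\Omega_0(n_0)\pmod q$, where
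$$\Omega_0(x)=\Phi_j'(x)\prod_{i=j+1}^k(x-c_i).$$

The polynomial $\Omega_0$ has degree $k-1\ge1$ and leading coefficient $j$, and it depends only on $n_0$ modulo $Q_{j-1}$. By the choice of $j$, $\gcd(Q_{j-1},q)$ is bounded. Applying $(*)$ on each class modulo $Q_{j-1}$ shows that, for each fixed $l\ge1$, only a proportion $o(1)$ of the residues $n_0$ satisfy $q\mid l\,\Omega_0(n_0)$.

If $\gcd(\Omega_0(n_0),q)>q/L$, then this divisibility holds for some $l<L$. So the density in question is at most $1/L+o(1)$ for every fixed $L$. ∎

## VII. Conclusion

We determined $M(m,n,d,w)$ for all large $n$ when $t\le m$, and for all large noncritical $n$ in general. For every choice of parameters, the Johnson bound is correct to within $O(n^{t-2})$. Both the range $t\le m$ and the error term are best possible in general.

Some questions remain open. For $t>m$, we have not determined the exact value at critical lengths. When $m<t<2m$ and $w$ is even, we have not decided in general whether the Johnson bound is attained for all large $n$. Finally, our proofs give no practical estimate of how large $n$ must be, and efficient explicit constructions would be of interest for applications.
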